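\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Tight Approximation Guarantees\\
for Improving Multi-Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the best approximation factor for the \emph{improving
multi-armed bandits} problem with $k$ arms is $\Theta(\sqrt k)$. Our algorithm keeps
each arm with probability $1/\sqrt k$, and then always pulls the kept arm with the
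largest ratio of total reward to squared number of pulls. It knows neither the
horizon $T$ nor the scale of the rewards, and it has no phases. Its analysis consists
of two observations and one application of the Cauchy--Schwarz inequality. For
$T\ge 4k$ the approximation factor is at most $2\sqrt k+2$. With the same
information, Blum and Ravichandran obtained $8192\sqrt k\log(128k)$, and Li obtained
$256\sqrt k$.
\end{abstract}

\section{Introduction}

Some options pay more the longer we invest in them, as when we train a model or
develop a technology. The improving multi-armed bandits problem asks how to divide
$T$ units of effort among $k$ such options. Each option is an arm whose reward grows,
with diminishing returns, in the number of times it has been pulled. We see only the
rewards we collect, and we wish to compete with the best arm in hindsight.

The main worst-case result of Ravichandran's thesis \cite[Chapter~3]{Rav26}, obtained
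jointly with Blum \cite{BR25}, determines the best approximation factor up to a
logarithm. No randomized algorithm beats $\sqrt k/3$, and for $T>4k$ there is one
that achieves $O(\sqrt k\log k)$ without knowing $T$ or the scale of the rewards. If
both are known, the logarithm can be dropped. The upper bound is proved by solving a
two-variable recurrence, estimating the scale, and repeatedly doubling a guess for
$T$.

Li \cite{Li26} recently removed the logarithm altogether, with the simplest proof we
know of. Li's algorithm samples $\lfloor\sqrt k\rfloor$ arms, spends half of the
horizon probing them equally, and commits to the leader. The analysis uses a
correlation lemma for the sample, separates the case in which another sampled arm
outperforms the optimal arm's probe, and controls the rounding of the sample size
and probe length. An unknown horizon then requires restarts of doubling length and a
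further lemma that conditions on the earlier phases.

\subsection{Our Contributions}

We prove the whole result, including the case of unknown scale and horizon, by
analyzing a single greedy rule. The rule is chosen so that whenever the optimal arm
is among the competitors, an arm that wins $n$ pulls earns about $(n/T)^2$ times the
optimal reward. We then compare the true run with the run in which the optimal arm
has been added to the sample. This needs no recurrence, estimation of the scale,
commitment time, case split on the sample, or doubling. The proof is in
Section~\ref{sec:ub}, and its only other ingredient is the elementary
Fact~\ref{fact:square}. It also improves the constant (Table~\ref{tab:results}).

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
result & input besides $k$ & horizons & approximation factor\\ \hline
\cite[Section 3.3]{Rav26} & $T$; scale within a factor $c_2$ & $T\ge2k$ & $8c_2\sqrt k$\\
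\cite[Section 3.4]{Rav26} & none & $T>4k$ & $8192\sqrt k\log(128k)$\\
\cite[Theorem 3.4]{Li26} & $T$ & $T\ge2\lfloor\sqrt k\rfloor$ & $4\sqrt3\,\sqrt k$\\
\cite[Theorem 3.10]{Li26} & none & $T\ge2\lfloor\sqrt k\rfloor$ & $256\sqrt k$\\ \hline
Corollary~\ref{cor:main} & none & $T\ge2\sqrt k$ & $8\sqrt k$\\
Corollary~\ref{cor:main} & none & $T\ge4k$ & $2\sqrt k+2$
\end{tabular}
\caption{Randomized upper bounds. Each row uses its own authors' algorithm.}
\label{tab:results}
\end{table}

Section~\ref{sec:lb} gives the known lower bound, so that both halves of the result
are proved here. Section~\ref{sec:ext} shows that the same argument also gives the
guarantees of \cite{Rav26} for stronger concavity, noisy rewards, and the maximum
reward objective.

\subsection{Related Work}

Heidari, Kearns and Roth \cite{HKR16} introduced the model. Patil, Nair, Ghalme and
Khan \cite{PNGK23} showed that the best deterministic factor is $\Theta(k)$. The idea
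of bounding each arm's reward by a square and finishing with Cauchy--Schwarz is
theirs. They use a different rule, for which the per-arm bound takes a case analysis.
A quadratic per-arm bound also drives \cite{BR25}, where it is enforced by a
threshold computed from the scale. In our algorithm, the optimal arm sets this
threshold simply by competing.

The closest work is \cite{Li26}. The log-free rate is due to Li, as is the idea of
obtaining it by comparing arms within a sample of size about $\sqrt k$. Li also uses
independent sampling and a greedy rule, based on randomly weighted increments, in the
probing stage of a second algorithm. That paper further treats horizons below
$\sqrt k$ and adapts to an unknown strength of concavity; we do neither. Our
contribution is the rule in Algorithm~\ref{alg:main} and its analysis.

More broadly, playing greedily on a random subset of arms is an established approach
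to stochastic bandits with many arms \cite{BHJK20}. Claim~\ref{cl:delete} is the
familiar consistency property of priority rules, such as the divisor methods of
apportionment \cite{BY82}.

\section{Preliminaries}

An instance consists of $k$ arms. The $t$-th pull of arm $i$ yields $f_i(t)$, where
$f_i$ is nondecreasing, $f_i(0)=0$, and the increments $f_i(t)-f_i(t-1)$ are
nonincreasing (\emph{diminishing returns}). The instance and the horizon $T$ are
fixed before the algorithm flips its coins. We write
\[
F_i(t)=f_i(1)+\dots+f_i(t),\qquad \OPT=\max_i F_i(T),
\]
and let $\star$ be an arm attaining this maximum. No sequence of $T$ pulls earns more
than $\OPT$, since monotonicity gives $F_i(t)\le (t/T)\,\OPT$ for all $i$ and
$t\le T$.

\begin{definition}
Let $\ALG$ be an algorithm's expected total reward over $T$ steps. The algorithm has
\emph{approximation factor} $g$ if $\ALG\ge\OPT/g$ on every instance.
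\end{definition}

Our main upper bound uses diminishing returns only through the following standard
fact (see, e.g., \cite[Lemma~3.1]{Li26}).

\begin{fact}\label{fact:square}
Let $\lambda=\OPT/T^2$. Then $F_\star(t)\ge\lambda t^2$ for $0\le t\le T$.
\end{fact}

\begin{proof}
The ratio $f_\star(u)/u$ is the mean of the first $u$ increments, so it is
nonincreasing in $u$. The ratio $F_\star(t)/(1+\dots+t)$ is the mean of $f_\star(u)/u$
over $u\le t$ with weights $u$, so it is nonincreasing in $t$. Hence
$F_\star(t)\ge\frac{t(t+1)}{T(T+1)}\OPT\ge\lambda t^2$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We begin with the lower bound. The construction and the argument are those of
\cite{BR25}.

\begin{theorem}\label{thm:lb}
For all $k,T\ge1$, there is a distribution over instances on which every algorithm
has expected reward at most $3\,\OPT/\sqrt k$. Hence every randomized algorithm has
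approximation factor at least $\sqrt k/3$, even if it knows $T$ and $f_\star(T)$.
\end{theorem}

\begin{proof}
Let $\tau=T/\sqrt k$. Give a uniformly random arm $j$ the reward function $t$, and
give the others $\min\{t,\tau\}$. For every $j$ we have $f_\star(T)=T$ and
$\OPT=T(T+1)/2$.

Fix the algorithm's coins, and run it with all arms equal to $\min\{t,\tau\}$. At most
$T/\tau$ arms are pulled more than $\tau$ times. If $j$ is not one of them, the true
run is identical and earns at most $T\tau$. Otherwise it earns at most $\OPT$. The
expected reward is therefore at most
\begin{equation}\label{eq:lb}
\frac{T}{k\tau}\,\OPT+T\tau\;\le\;\frac{\OPT}{\sqrt k}+\frac{2\,\OPT}{\sqrt k}.
\end{equation}
Averaging over the coins preserves this bound, and some $j$ is no better for the
algorithm than the average.
\end{proof}

\section{Upper Bound}\label{sec:ub}

\paragraph{Algorithm.} An arm that has been pulled $t\ge1$ times has \emph{score}
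$F_i(t)/t^2$, and an arm that has not been pulled has score $+\infty$. To \emph{run
greedy} on a set of arms is to pull, at every step, its arm of highest score, breaking
ties toward the smallest label.

\begin{algorithm}[ht]
\caption{Sampled greedy}\label{alg:main}
\begin{algorithmic}[1]
\State Put each arm in $S$ independently with probability $p=1/\sqrt k$.
\State Run greedy on $S$ until time runs out. (If $S$ is empty, always pull arm 1.)
\end{algorithmic}
\end{algorithm}

For the analysis, imagine running greedy for $T$ steps on $A=S\cup\{\star\}$ instead
of $S$. Let $n_i$ be the number of pulls of arm $i\in A$ in this imagined run. We
discount the last pull of each arm other than $\star$, by setting
\[
x_\star=n_\star,\qquad x_i=\max\{n_i-1,\,0\}\quad\text{for } i\in A\setminus\{\star\}.
\]
First, we observe that an arm can take time away from $\star$ only by earning reward.

\begin{claim}\label{cl:square}
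Every $i\in A$ satisfies $F_i(x_i)\ge\lambda x_i^2$.
\end{claim}

\begin{proof}
For $i=\star$ this is Fact~\ref{fact:square}, which also shows that the score of
$\star$ never falls below $\lambda$. Any other arm with $x_i\ge1$ won its last pull
with score $F_i(x_i)/x_i^2$, so that score was at least $\lambda$.
\end{proof}

Next, we observe that removing a competitor can only help the remaining arms.

\begin{claim}\label{cl:delete}
The true run pulls every $i\in S$ at least $n_i$ times.
\end{claim}

\begin{proof}
An arm's score changes only when that arm is pulled, and an arm of $S$ that wins a
step among $A$ also wins it among $S$. By induction, erasing the pulls outside $S$
from the imagined run leaves an initial segment of the true run.
\end{proof}

We now combine the two claims.

\begin{theorem}\label{thm:main}
On every instance and for every $T\ge\sqrt k$, Algorithm~\ref{alg:main} achieves
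\[
\ALG\;\ge\;\Bigl(1-\frac{\sqrt k}{T}\Bigr)^2\,\frac{\OPT}{2\sqrt k}.
\]
\end{theorem}

\begin{proof}
By the claims, the true run earns at least $\lambda\sum_{i\in S}x_i^2$. The set $A$
determines every $x_i$, and it does not depend on the coin of $\star$. Given $A$, arm
$i\in A$ therefore lies in $S$ with probability $p_i$, where $p_\star=p$ and $p_i=1$
otherwise. By Cauchy--Schwarz, applied to the expectation and the sum together,
\[
\ALG\;\ge\;\lambda\,\E\sum_{i\in A}p_ix_i^2
\;\ge\;\lambda\,\frac{\bigl(\E\sum_{i\in A}x_i\bigr)^2}{\E\sum_{i\in A}1/p_i}
\;\ge\;\lambda\,\frac{(T-\sqrt k)^2}{2\sqrt k}.
\]
The last step holds because the $n_i$ sum to $T$, and in expectation $A$ contains
$(k-1)p\le\sqrt k$ arms other than $\star$.
\end{proof}

\begin{corollary}\label{cor:main}
Without knowing $T$ or the scale of the rewards, Algorithm~\ref{alg:main} has
approximation factor at most $8\sqrt k$ when $T\ge2\sqrt k$, and at most
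$2\sqrt k+2$ when $T\ge4k$.
\end{corollary}

\begin{proof}
The factor is at most $2\sqrt k\,(1-y)^{-2}$, where $y=\sqrt k/T$. In the first case
$y\le1/2$. In the second case $y\le1/(4\sqrt k)$, and $(1-y)^{-2}\le1+4y$ on
$[0,1/4]$.
\end{proof}

Since $2k\ge2\sqrt k$, the corollary implies each upper bound on the approximation
factor in \cite[Chapter~3]{Rav26}, on its full range of horizons.

\section{Extensions}\label{sec:ext}

This section is not needed for the main result. The argument above used only that
rewards are nonnegative and that one arm satisfies Fact~\ref{fact:square}. The
exponent $2$ was not essential either. For $\beta\in(0,1]$, let $s=k^{1/(1+\beta)}$,
and define the \emph{$\beta$-version} of Algorithm~\ref{alg:main} to use $p=s/k$ and
the score $F_i(t)/t^{1+\beta}$. The $1$-version is Algorithm~\ref{alg:main} itself.

\begin{lemma}\label{lem:general}
Let the rewards be arbitrary nonnegative numbers fixed in advance, and let $T\ge s$
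and $\lambda\ge0$. If some arm $\star$ has $F_\star(t)\ge\lambda t^{1+\beta}$ for all
$t\le T$, then the $\beta$-version achieves
$\ALG\ge\lambda(T-s)^{1+\beta}/(2s)^\beta$.
\end{lemma}

\begin{proof}
The proofs of Claims~\ref{cl:square} and~\ref{cl:delete} apply with exponent
$1+\beta$ in place of $2$. We have $(k-1)p\le s$ and $p^{-1/\beta}=s$, so H\"older's
inequality gives
\[
\ALG\;\ge\;\lambda\,\E\sum_{i\in A}p_ix_i^{1+\beta}
\;\ge\;\lambda\,
\frac{\bigl(\E\sum_{i\in A}x_i\bigr)^{1+\beta}}
     {\bigl(\E\sum_{i\in A}p_i^{-1/\beta}\bigr)^{\beta}}
\;\ge\;\lambda\,\frac{(T-s)^{1+\beta}}{(2s)^\beta}.\qedhere
\]
\end{proof}

\subsection{Stronger Concavity}

Following Blum, Garicano, Ravichandran and Sharma \cite{BGRS26}, say that arm $i$
satisfies $\mathrm{LE}(\beta)$ if $f_i(t)\ge f_i(T)(t/T)^\beta$ for all $t\le T$.

\begin{corollary}
If the optimal arm satisfies $\mathrm{LE}(\beta)$ and $T\ge2k^{1/(1+\beta)}$, then the
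$\beta$-version has approximation factor at most
$2^{1+2\beta}(1+\beta)\,k^{\beta/(1+\beta)}$.
\end{corollary}

\begin{proof}
We have $f_\star(T)\ge\OPT/T$ and $\sum_{u\le t}u^\beta\ge t^{1+\beta}/(1+\beta)$. So
Lemma~\ref{lem:general} applies with $\lambda=\OPT/((1+\beta)T^{1+\beta})$. Now use
$T-s\ge T/2$.
\end{proof}

This implies the factor $2^{\beta+3}(1+\beta)(k+1)^{\beta/(1+\beta)}$ of
\cite[Section~4.3]{Rav26}, which assumes that $T\ge2k$ and that $T$ and $f_\star(T)$
are known. Li \cite[Theorem~3.13]{Li26} also obtains this order without knowing
either.

The matching lower bound of \cite{BGRS26} follows the proof of Theorem~\ref{thm:lb}.
Use the reward functions $t^\beta$ and $\min\{t,\tau\}^\beta$ with $\tau=zT$. Both
satisfy $\mathrm{LE}(\beta)$, and $\OPT\ge T^{1+\beta}/(1+\beta)$. The bound
\eqref{eq:lb} becomes $\bigl(\frac1{kz}+(1+\beta)z^\beta\bigr)\OPT$. For
$z=(\beta(1+\beta)k)^{-1/(1+\beta)}$, this equals
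$(1+\beta)^2(\beta(1+\beta)k)^{-\beta/(1+\beta)}\,\OPT$.

\subsection{Noisy Rewards}

Suppose that, before the run, each $f_i(t)$ is replaced by a value in
$[(1-\epsilon)f_i(t),(1+\epsilon)f_i(t)]$, where $0\le\epsilon<1$
\cite[Appendix~A.3]{Rav26}. Let $\OPT$ refer to the original instance. Then
Lemma~\ref{lem:general} applies with $\beta=1$ and $\lambda=(1-\epsilon)\OPT/T^2$,
while no sequence of pulls earns more than $(1+\epsilon)\OPT$. So the factors in
Corollary~\ref{cor:main} grow by at most $(1+\epsilon)/(1-\epsilon)$. As in
\cite{Li26}, the algorithm does not need to know $\epsilon$.

\subsection{Maximum Reward Objective}

Suppose that we instead compare our largest single reward with $M=\max_i f_i(T)$
\cite[Appendix~A.2]{Rav26}. Our largest reward is at least our average reward, and
$\OPT\ge MT/2$ because $f_i(t)\ge(t/T)f_i(T)$. So the factors in
Corollary~\ref{cor:main} at most double. Conversely, in the proof of
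Theorem~\ref{thm:lb}, the largest reward exceeds $\tau=M/\sqrt k$ with probability at
most $1/\sqrt k$. Its expectation is therefore at most $2M/\sqrt k$.

\section{Conclusion}

One round of sampling and one greedy rule suffice for the optimal order of
approximation in improving bandits, at all horizons $T\ge2\sqrt k$ simultaneously.
For $T\ge4k$, the best factor lies between $\sqrt k/3$ and $2\sqrt k+2$. We leave
open the exact leading constant, and whether it depends on knowing the scale and the
horizon.

\end{document}
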